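\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Small modifications of twistor spaces]{Small modifications of twistor spaces with a pencil of fundamental divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study which real small modifications of a twistor space of $n\CP^2$ are again twistor spaces. If the fundamental system is at least a pencil, we prove that there is at most one besides the given space, and none unless the space is Moishezon. For every non-LeBrun self-dual metric of positive scalar curvature on $3\CP^2$, exactly two real small resolutions of the associated double solid are twistor spaces. For $n\geq4$, a normal threefold has at most one real small resolution which is a twistor space with such a pencil. This extends a theorem of Honda on double solids with circle symmetry. We also find non-isometric Joyce metrics on $4\CP^2$ whose twistor spaces are isomorphic in codimension one.
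\end{abstract}

\tableofcontents

\section{Introduction}

A self-dual metric on an oriented four-manifold is encoded in its twistor space. This is a complex threefold with a fixed-point-free anti-holomorphic involution, fibred by invariant rational curves called twistor lines. Many twistor spaces of the connected sums $n\CP^2$ are known explicitly \cite{P92,LB91,J95,F00,Ho23}, but by Hitchin's theorem \cite{Hi81} none is projective when $n\geq2$. Algebraic geometry usually supplies a singular projective model, and one has to find out which of its smooth modifications carries a twistor fibration.

The question is already substantial for $3\CP^2$. By Poon \cite{P92} and Kreu\ss ler--Kurke \cite{KK92}, the twistor space of a non-LeBrun metric of positive scalar curvature is a small resolution of a quartic double solid. In general the solid has thirteen nodes and $2^7$ real small resolutions, and Hadan \cite{Ha} records as open which resolutions are twistor spaces. Honda \cite{Ho03} treated the double solids with a circle action. He proved that at most two of the twenty-four real small resolutions of their non-real singularities can give a twistor space, and he showed later \cite{Ho07} that exactly two resolutions do. Kreu\ss ler and Stevens \cite{KS26} showed that, for double solids close to a LeBrun space, flopping all exceptional curves gives a second twistor space. We know of no earlier upper bound for double solids without symmetry.

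The purpose of this paper is to show that the bound two requires neither the symmetry, nor the double covering, nor $n=3$, nor algebraicity. It also holds among all real modifications which are isomorphisms in codimension one, whether or not they resolve a common variety. We call those which are twistor spaces \emph{twistor models}. Our only hypothesis is $\dim|F|\geq1$, where $F=(-1/2)K_Z$. It holds for all metrics of positive scalar curvature when $n\leq4$, and for the LeBrun metrics, the Joyce metrics and the Moishezon spaces of \cite{CK98,Ho23} for every $n$.

In Section \ref{s-prel} we divide the fundamental divisors into three types. Two of them are treated in Section \ref{s-easy}. In the third, studied in Section \ref{s-cycle}, a pencil of fundamental divisors has a cycle of rational curves as its base curve. As one goes round the real members of the pencil, the twistor lines go round the cycle in one of two directions. We show that this direction determines the twistor model, unless the members are toric.

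In Section \ref{s-con} we conclude that \emph{if $\dim|F|\geq1$, then $Z$ has at most one twistor model other than itself, and none if $Z$ is not Moishezon} (Theorem \ref{thm-main}). For small resolutions we obtain more. \emph{Two different real small resolutions of a normal threefold can be twistor spaces with $\dim|F|\geq1$ only if $n\leq3$} (Theorem \ref{thm-res}). \emph{For every non-LeBrun metric of positive scalar curvature on $3\CP^2$, exactly two real small resolutions of the double solid are twistor spaces} (Theorem \ref{thm-ds}). In the thirteen-nodal case we describe how these two resolve the twelve non-real nodes.

Finally, in Section \ref{s-joyce} we show that the two models need not be isomorphic: \emph{there are non-isometric Joyce metrics on $4\CP^2$ whose twistor spaces are isomorphic in codimension one} (Theorem \ref{thm-joyce}).

The idea of following the twistor lines in a real pencil across its reducible members is Honda's, and the radii $h_i$ of \cite{Ho03} are prototypes of our period functions. Much of the description of the pencils in Proposition \ref{prop-type} and Lemma \ref{lemma-red} is due to Kreu\ss ler \cite{Kr98,Kr99}; we include proofs in the form we need. Periods and toric charts are standard tools for surfaces with an anticanonical cycle \cite{GHK}. Two questions are left open. We do not know whether the hypothesis $\dim|F|\geq1$ can be removed. For $n\geq4$ we also do not give the complete list of Moishezon spaces whose second model exists.

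\section{Twistor models and fundamental divisors}\label{s-prel}

Let $\pi:Z\ra n\CP^2$ be a twistor space with real structure $\sigma$, and assume $\dim|F|\geq1$. A bar denotes conjugation by $\sigma$. A divisor class $y$ is \emph{real} if $\ol y=y$ and \emph{anti-real} if $\ol y=-y$. The word `general' refers to the Zariski topology.

\begin{definition}{\em
A \emph{twistor model} of $Z$ is a bimeromorphic map $\varphi:Z\dra Z'$, onto a twistor space of a connected sum of copies of $\CP^2$, which is an isomorphism in codimension one and commutes with the real structures. Two models $\varphi_1,\varphi_2$ are identified if $\varphi_2\varphi_1^{-1}$ is biholomorphic. A model is \emph{trivial} if $\varphi$ is biholomorphic.}
\end{definition}

Such a map identifies the Picard groups, the canonical bundles and the spaces of sections. So $Z'$ has the same $n$ and the same system $|F|$. Objects attached to $Z'$ carry a prime. We use the following known facts.

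\begin{enumerate}
\item[(a)] We have $H^1(O_Z)=H^2(O_Z)=0$. The group ${\rm Pic}\,Z$ is torsion free, and is spanned over $\mathbf Q$ by $F$ and the anti-real classes $\pi^*H^2(n\CP^2)$. Twistor lines have $F$-degree two, and their real small deformations are twistor lines.
\item[(b)] \cite{PP94} A real irreducible $S\in|F|$ is smooth, and is obtained from $\CP^1\times\CP^1$ by blowing up $n$ conjugate pairs of points. The twistor lines in $S$ form a circle, namely the real members of a free pencil $|f|$ with $f^2=0$. We call $f$ the \emph{twistor class}. As $\pi|_S$ has non-zero degree, ${\rm Pic}\,Z$ injects into ${\rm Pic}\,S$, and every anti-real rational class of $S$ comes from $Z$.
\item[(c)] \cite{P92,Ku92} A real reducible member of $|F|$ is a sum $D+\ol D$ of smooth surfaces meeting transversally in a twistor line $L$. Here $D$ is an $n$-fold blow-up of $\CP^2$ away from a line, and $L$ is this line. If uncountably many members of $|F|$ are reducible, then $Z$ is a LeBrun space. In that case $|F|$ is free or maps $Z$ onto a smooth quadric, and its general member is irreducible.
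\item[(d)] On a rational surface with $-K$ nef and $K^2\geq2$, the system $|-K|$ is free. Note that $K_S^2=8-2n$ is even.
\end{enumerate}

Let $\psi:V\dra V'$ be a bimeromorphic map of normal threefolds which is an isomorphism in codimension one. A curve in $V$ or $V'$ is \emph{exceptional} if it is the image of a curve of the graph which is contracted by the other projection. Suppose $V$ and $V'$ are smooth. Then the exceptional locus of either projection has pure codimension one, so it is a union of products $\Gamma\times\Gamma'$ of exceptional curves. The map $\psi$ is an isomorphism off these curves. They are rational, since they are covered by fibres of a sequence of smooth blow-ups.

\begin{lemma}\label{lemma-neg}
Let $A$ and $A'$ be line bundles corresponding under $\psi$, both of non-negative degree on the exceptional curves. Then their pull-backs to the normalized graph agree. In particular they have degree zero on the exceptional curves.
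\end{lemma}

\noindent Proof. The difference of the pull-backs is a divisor which is exceptional for both projections. It is nef for one projection, and its negative is nef for the other. It vanishes by the negativity lemma \cite[Lemma 3.39]{KM98}, whose proof is local on the base and applies to analytic spaces. \proofend

\begin{lemma}\label{lemma-rigid}
Suppose some twistor line of $Z$ misses the exceptional curves of $\varphi$ and is mapped to a twistor line. Then $\varphi$ is trivial.
\end{lemma}

\noindent Proof. The image $\Sigma\subset n\CP^2$ of the exceptional curves has real dimension at most two, so its complement is connected. The set of $x\notin\Sigma$ for which $\varphi(\pi^{-1}(x))$ is a twistor line is closed, and it is open by (a). Hence it is the whole complement.

Let $\Gamma\times\Gamma'$ be a product of exceptional curves in the graph, and approximate $(z,z')\in\Gamma\times\Gamma'$ by points of the graph over the complement of $\Sigma$. We see that $\varphi$ maps the non-exceptional points of the twistor line through $z$ into the twistor line through $z'$. If $\Gamma$ is not a twistor line, we can choose $z$ so that such points exist. As $z'\in\Gamma'$ is arbitrary, $\Gamma'$ is then a twistor line containing non-exceptional points, which is absurd.

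By symmetry, all exceptional curves on both sides are twistor lines. So $F$ is positive on them, and by Lemma \ref{lemma-neg} there are none. \proofend

By (c), a general real $S\in|F|$ is irreducible. We choose $S$ general with respect to the finitely many models under consideration. By (a), every anticanonical curve of $S$ is cut out by a member of $|F|$.

\begin{prop}\label{prop-type}
The surface $S$ is of one of the following types.

(i) \emph{Conic type}: $|-K_S|=R+|mf|$, where either $m=1$ and $R$ is a smooth real rational curve, or $m=2$ and $R$ is a disjoint conjugate pair of smooth rational curves.

(ii) \emph{Elliptic type}: a general real member $C\in|-K_S|$ is a smooth elliptic curve.

(iii) \emph{Cycle type}: a general real member $C\in|-K_S|$ is a cycle of $2k$ smooth rational curves, none of which is real.

The corresponding surface $S'\subset Z'$ has the same type. In the conic type, $\varphi$ maps the general twistor lines of $S$ to twistor lines.
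\end{prop}

\noindent Proof. We use three remarks. First, if an anticanonical curve contains a connected reduced curve $C_0$ of positive arithmetic genus, then it equals $C_0$, because $K_S+C_0$ is effective. Second, since $\sigma$ has no fixed point, a real tree of rational curves has a real component. Third, for the same reason real curves have even intersection numbers. In particular a real component of an anticanonical curve is a twistor line or has degree two on $f$.

Suppose the moving part of $|-K_S|$ is $|mf|$ with $m\geq1$, and let $R$ be the fixed part. The horizontal part of $R$ is irreducible or is a conjugate pair of sections. If it is irreducible, the first remark gives (i) with $m=1$. If it is a pair and $m\geq2$, the first remark gives (i) with $m=2$. A pair with $m=1$ is impossible. Indeed, we would have $\chi(O_R)=1$ and $h^1(O_R)=0$, so $R$ would be supported on a tree without a real component.

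Otherwise a general real $C$ contains no twistor line. If $C$ is irreducible and reduced, it is smooth, since its singular point would be real. In the other cases, suppose $C$ has a real component $R$. Then $R$ is smooth rational and $R\cdot f=2$. So $C-R=A+\ol A$, where $A$ and $\ol A$ lie in different fibres of $|f|$, and $R\cdot A=1$. This gives $(K_S+A)\cdot A=-1$, whereas this number is even. Hence $C$ has no real component, and the first two remarks show that it is a cycle.

Moving components of anticanonical curves correspond under $\varphi$. A moving real rational component occurs on an open set of real anticanonical curves exactly in the conic type, and it is then a twistor line. The other two types are distinguished by whether a general real pencil through $S$ has reducible members; see Lemma \ref{lemma-red}. \proofend

\section{The cases of conic type and elliptic type}\label{s-easy}

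\subsection{The case of conic type}

\begin{prop}\label{prop-conic}
If $S$ is of conic type, every twistor model is trivial.
\end{prop}

\noindent Proof. The base scheme of $|F|$ is $R$. Blowing it up gives a morphism $\Phi:\hat Z\ra Q\subset\CP^{m+1}$ onto a surface of degree $m$. Let $E$ be the exceptional divisor. The fibres of $E\ra R$ are mapped to lines, and each component of $E$ dominates $Q$.

We claim that $\Phi|_E$ is finite. Otherwise it contracts a negative section to a point $o$ lying on all the lines from that component. The point $o$ is real: for $m=1$ the negative section is unique, and for $m=2$ it is the vertex of $Q$. Every hyperplane through $o$ contains one of the lines, so the corresponding member of $|F|$ is singular. The real ones are reducible by (b). Then $Q$ is a smooth quadric by (c), a contradiction.

The same applies to $Z'$. Since $R$ is horizontal for $|f|$, it is not contracted by $S\dra S'$. So $E$ corresponds to $E'$, and $\hat Z\dra\hat Z'$ is an isomorphism in codimension one over $Q$. Its exceptional curves lie in fibres of $\Phi$, so they meet $E$ and $E'$ in finitely many points. Moreover $E\simeq E'$, as both are normal and finite over $Q$.

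A general fibre of $E'\ra R'$ is therefore a curve in $E$ on which $E$ has degree $-1$. If it were not a fibre of $E\ra R$, a component of $E$ would be $\CP^1\times\CP^1$ with normal bundle $O(-1,-1)$. Then $F\cdot R=0$, so $-K_S$ would be nef with positive square, contrary to (d). Thus the rulings agree, and $\varphi$ is a local isomorphism at the general points of $R$. The remaining exceptional curves lie in finitely many fibres of $\Phi$, so Lemma \ref{lemma-rigid} applies to a general twistor line of $S$. \proofend

\subsection{Preliminary lemma and notations}\label{ss-half}

In the other two types, fix a general real pencil $\{S_t\}_{t\in\CP^1}$ through $S$, with base curve $C$.

\begin{lemma}\label{lemma-common}
For general $t$ there is a surface $\tilde S_t$ obtained from both $S_t$ and $S'_t$ by successively blowing up nodes of the anticanonical curve. In the elliptic type, $S_t\dra S'_t$ is an isomorphism.
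\end{lemma}

\noindent Proof. For general $t$, the map $S_t\dra S'_t$ and its inverse contract only components of $C$ and $C'$. The map preserves the $2$-form with simple poles along these curves, because this form is the residue of a meromorphic $3$-form. The curves over $S_t$ along which the form has a pole are the components of $C$ and those obtained by repeatedly blowing up nodes. Extract all components of $C'$ in this way. The result has a morphism to $S'_t$ which contracts only curves along which the form has a pole. \proofend

We take $\tilde S_t$ minimal, write $\tilde C$ for its anticanonical curve, and pull back all classes to it. Resolving the graph of $\varphi$ shows that the pattern of blow-ups is the same for all but finitely many $t$.

Let $t$ be real and $S_t$ smooth. The twistor lines divide $S_t$ into two conjugate \emph{halves}, which lie over the two discs of $|f|$. Choose one of them. A real class $y\in H^2(S_t,\mathbf Q)$ with $y\cdot f=0$ can be written uniquely as $y^++\ol{y^+}$, where $y^+$ is a combination of components of fibres in the chosen half. Put
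$$\hat y=y^+-\ol{y^+}.$$
This class is anti-real, satisfies $\hat y^2=y^2$, and changes sign with the half. It is locally constant when $t$, $y$ and the half vary continuously. By (b) it is fixed by all monodromy.

\subsection{The case of elliptic type}

\begin{prop}\label{prop-ell}
If $S$ is of elliptic type, there is at most one non-trivial twistor model, and there is none unless $n\leq3$.
\end{prop}

\noindent Proof. All real members are irreducible, hence smooth. Let $\mu$ be the monodromy of $H^2(S_t)$ along $\mathbf{RP}^1$. By Lemma \ref{lemma-common} it is the same for $Z$ and $Z'$, so it fixes both $f$ and $f'$.

The pairs $(t,L)$, where $L\subset S_t$ is a twistor line, form a circle bundle over $\mathbf{RP}^1$. The map $(t,L)\mapsto L\cap C$ identifies this bundle with the Klein bottle $C/\sigma$. Hence the two halves are exchanged along $\mathbf{RP}^1$.

The class $y=f'+\frac12(f\cdot f')K_S$ is real, fixed by $\mu$ and orthogonal to $f$. Therefore $\hat y=-\hat y$, so $y^2=0$, and $y\in\mathbf Qf$ by the Hodge index theorem. Write $f'=af+bK_S$. The equations $f'^2=0$ and $K_S\cdot f'=-2$ leave two possibilities:
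$$f'=f\qquad\mbox{or}\qquad f'=-f-\frac{4}{K_S^2}K_S .$$
In the second case $f\cdot f'=8/K_S^2$ is positive, so $n\leq3$.

It remains to show that $f'=f$ implies that $\varphi$ is trivial. The curves $C$ and $C'$ are not rational, so they are not exceptional. Hence $t$ is constant on each product $\Gamma\times\Gamma'$ in the graph. A general twistor line in a general real $S_t$ thus misses the exceptional curves, and Lemma \ref{lemma-rigid} applies. \proofend

\section{The case of cycle type}\label{s-cycle}

\subsection{The reducible members}

Put
$$W=\{(p,t)\in Z\times\CP^1\mid p\in S_t\},\qquad \mathcal C=C\times\CP^1\subset W .$$
An orientation of the cycle $C$ identifies ${\rm Pic}^0C$ with $\mathbf C^*$. For a locally constant class $\xi\in H^2(S_t,\mathbf Z)$, restriction to $C$ then gives a nowhere zero holomorphic function $P_\xi(t)$, defined up to a constant factor. We call it the \emph{period} of $\xi$. If $\xi|_C$ is a sum of smooth points, $P_\xi$ is the product of their coordinates, where the coordinate on each component is $0$ at its initial node and $\infty$ at its final node.

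We lift $\mathbf{RP}^1$ to its universal cover. The next lemma holds for any real pencil with smooth general member whose base curve is a cycle as in Proposition \ref{prop-type}(iii).

\begin{lemma}\label{lemma-red}
The pencil has exactly $k$ reducible members, all real, and the others are smooth along $C$. Let $\lambda_j$ $(j\in\mathbf Z)$ be their lifts in increasing order, and put $I_j=(\lambda_j,\lambda_{j+1})$. We can number the components $C_j$ cyclically, with $\ol C_j=C_{j+k}$ and with $C_j$ running from the node $z_j$ to the node $z_{j+1}$, so that the following hold.

(i) $S_{\lambda_j}=D_j+\ol D_j$, the line $L_j=D_j\cap\ol D_j$ passes through $z_j$ and $z_{j+k}$, and $D_j\cap C=C_j+\dots+C_{j+k-1}$.

(ii) For $t\in I_j$, the twistor class $f_j$ has degree one on $C_j$ and $\ol C_j$, and degree zero on the other components. As $t\ra\lambda_j$, the twistor lines of $S_t$ tend to $L_j$.

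(iii) The total exceptional divisors $E_1,\dots,E_n$ of $D_j\ra\CP^2$ and their conjugates extend to $S_t$ for $t$ near $\lambda_j$. We have $f_{j-1}\cdot f_j=1$, and the pair $(f_{j-1},f_j)$ maps $S_t$ onto $\CP^1\times\CP^1$, contracting the $E_i$ and $\ol E_i$. The monodromy of $H^2(S_t)$ around $\lambda_j$ is trivial.

(iv) The order of $P_\xi$ at $\lambda_j$ is $\xi\cdot(f_{j-1}-f_j)$.
\end{lemma}

\noindent Proof. All members are smooth at the smooth points of $C$, and exactly one is singular at a given node $z$. The twistor line $L$ through $z$ also passes through $\sigma(z)$, so it lies in a real member $S_\lambda$. This member is not smooth, since otherwise $C\cdot L\geq4$ on it. Hence $S_\lambda=D+\ol D$ with $D\cap\ol D=L$. Conversely, a reducible member divides $C$ into two curves, and is singular at the nodes where they meet. So there are exactly $k$ reducible members, and $D,\ol D$ contain the two arcs into which $z$ and $\sigma(z)$ divide $C$.

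Let $x,y$ be conjugate sections defining $D,\ol D$. Write $S_t$ as
\begin{equation}\label{eqn-loc}
xy=\tau s,\qquad \tau=t-\lambda ,
\end{equation}
where $s$ defines another real member. Near $z$, the functions $(x,y,s)$ are coordinates.

Take $p$ near $z$ on the branch $x=s=0$ of $C$, and $p^*$ near $\sigma(z)$ on the conjugate branch. There is a unique small deformation of $L$ through $p$ and $p^*$, and it lies in a member of the pencil. On this curve $x$ and $y$ are sections of line bundles of degree one, vanishing at $p$ and $p^*$ respectively. Hence
\begin{equation}\label{eqn-tau}
\tau=y(p)\,x(p^*)\cdot(\mbox{unit}).
\end{equation}
For small $\tau\neq0$ these curves define one class of square zero on $S_t$. The other branch at $z$ gives a second class.

Taking $p^*=\sigma(p)$, we obtain twistor lines on which $\tau$ has constant sign. The twistor lines of $S_t$ tend to $L$ as $t\ra\lambda$, since $L$ is the only twistor line in $S_\lambda$. So the two branches give opposite signs. Thus, when $t$ crosses $\lambda$, the twistor lines pass from one branch at $z$ to the other. Each pair of conjugate nodes occurs once in a turn, and this gives the numbering, (i) and (ii).

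By (\ref{eqn-tau}), the periods of $f_j$ and $f_{j-1}$ have orders $1$ and $-1$ at $\lambda_j$. In particular these classes differ. The $E_i$ and $\ol E_i$ miss $L$, and $W\ra\CP^1$ is a submersion near them. They extend to the nearby fibres by Kodaira's stability theorem \cite{Ko63}, applied successively, and their periods have order zero. Their orthogonal complement has rank two and contains $f_{j-1}$ and $f_j$. The projection of $K_S$ to it has square $8$ and has degree $-2$ on both classes, which forces $f_{j-1}\cdot f_j=1$. So we have found a single-valued basis of $H^2(S_t,\mathbf Z)$, and (iii) and (iv) follow. \proofend

By (iii) we may regard all the $f_j$ as classes in one lattice. Let $\mu$ be the monodromy along $\mathbf{RP}^1$, so that $f_{j+k}=\mu f_j$. Put $a_j=-C_j^2$.

\begin{lemma}\label{lemma-inv}
A real class $y\in H^2(S_t,\mathbf Q)$ fixed by $\mu$ is a combination of the components of $C$.
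\end{lemma}

\noindent Proof. Subtracting $\frac12\sum_{l=1}^k(y\cdot f_l)(C_l+\ol C_l)$, we may assume that $y\cdot f_l=0$ for all $l$. For $t\in I_l$, choose the half containing $z_{l+1}$, and let $\hat y_l$ be the class of \S\ref{ss-half}.

Near $\lambda_j$ we have $y=\sum c_i(E_i+\ol E_i)$, and the twistor lines are close to $L_j$. For both $l=j-1$ and $l=j$, the chosen half contains the part of $C_j$ away from $L_j$. So it is the half close to $D_j$, and it contains the $E_i$. Therefore
$$\hat y_{j-1}=\sum c_i(E_i-\ol E_i)=\hat y_j ,$$
and hence $\hat y_k=\hat y_0$. On the other hand $z_{k+1}=\sigma(z_1)$, so $\hat y_k=-\hat y_0$. Thus $y^2=0$. Since $y$ is orthogonal to $f_0+f_1$, which has positive square, we get $y=0$. \proofend

\subsection{Extension across special members}

Non-real members of the pencil may be singular, and we do not assume that they are algebraic. The following lemma needs no information about them away from $C$.

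\begin{lemma}\label{lemma-ext}
Let $V,V'$ be smooth threefolds, proper over a disc. Let $\psi:V\dra V'$ be a bimeromorphic map over the disc, which is an isomorphism in codimension one and an isomorphism over the punctured disc. Let $\mathcal C,\mathcal C'$ be corresponding divisors, each the product of a cycle of rational curves with the disc, along which the projections are submersions. Then $\psi$ is a local isomorphism at the general points of each component of the central cycle, and it induces an isomorphism $\mathcal C\simeq\mathcal C'$.

The same holds if $V,V'$ are normal and singular at some nodes of the central cycles, provided that $\psi$ and $\psi^{-1}$ are local isomorphisms there.
\end{lemma}

\noindent Proof. Let $z$ be a general point of the central fibre of a component $\mathcal C_0$. Take a surface germ $A$ through $z$, transversal to this curve, with coordinates $(u,t)$ such that $u=0$ defines $\mathcal C_0$. Blow up $A$ over $z$, at least once, so that $\psi$ induces a holomorphic map $g:\tilde A\ra V'$. Let $T$ be the exceptional tree and $h$ the strict transform of $\{u=0\}$. Let $T_0$ be the connected component of $T\cap g^{-1}(\mathcal C')$ which meets $h$; it may be a point. Note that $g(T)$ misses the singular points of $V'$.

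Since $T_0$ is simply connected, $g$ lifts near $T_0$ to the infinite cyclic cover of a neighborhood of the central cycle of $V'$. There $\mathcal C'$ becomes a chain of divisors $\mathcal C'_l$ $(l\in\mathbf Z)$, with $g(h)\subset\mathcal C'_0$. For large $N$, the divisor
$$\mathcal M=\sum_{l\in\mathbf Z}N^{|l|}\,\mathcal C'_l$$
has positive degree on every component of the central chain which misses the singular points.

Near $T_0$, the divisor $g^*\mathcal M$ is $h$ plus compact curves. So its intersection number with the fibre $\{t=0\}$ is one. The components of the fibre contained in $T_0$ contribute non-negatively, and positively unless they are contracted. Every other branch of the fibre meeting $T_0$ is not mapped into $\mathcal C'$, so it contributes at least one. There is such a branch, since the fibre is connected.

Hence there is exactly one such branch, and $T_0$ is contracted to a smooth point $z'$ of the central cycle, lying on $\mathcal C'_0$. Over the punctured disc, the map $\mathcal C_0\ra\mathcal C_0'$ multiplies the coordinate by a function $r(t)$. We have just shown that $r$ has a finite non-zero limit. This gives $\mathcal C\simeq\mathcal C'$, and shows that $z'$ is general when $z$ is.

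Consequently no exceptional curve outside $\mathcal C'$ passes through $z'$, and the remaining branch does not belong to $T$. As $T$ is connected, $T=T_0$. So $\psi|_A$ is holomorphic at $z$. The inverse image of $A$ in the graph has pure dimension two, so it is the graph of $\psi|_A$. Hence $\psi$ is holomorphic at $z$. Its Jacobian cannot vanish in codimension two, so it is a local isomorphism. \proofend

\begin{prop}\label{prop-equal}
If $f'_j=f_j$ for all $j$, then $\varphi$ is trivial.
\end{prop}

\noindent Proof. By Lemma \ref{lemma-red}(ii), the cycles $C$ and $C'$ have the same components on $\tilde S_t$. So $S_t\simeq S'_t$ for general $t$, and $W\dra W'$ is an isomorphism in codimension one. Lemma \ref{lemma-ext} applies at every irreducible member.

Near $\lambda_j$, contract successively the families of the $E_i$ and $\ol E_i$. This does not change a neighborhood of $L_j$. We obtain a threefold $W_0$ with general fibre $\CP^1\times\CP^1$, whose central fibre consists of two planes meeting in $L_j$. The image of $\mathcal C$ is a Cartier divisor which has bidegree $(2,2)$ on the general fibre and is a conic on each plane.

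The contraction of the general fibre is determined by $f_{j-1}$ and $f_j$. So $W_0\dra W_0'$ is an isomorphism in codimension one. It preserves divisors which are positive on all curves in fibres, and hence it is an isomorphism by Lemma \ref{lemma-neg}. Thus $W\dra W'$ is an isomorphism near $L_j$, which contains the two singular points of $W$. So Lemma \ref{lemma-ext} applies at $\lambda_j$ too.

The resulting isomorphism $C\times\CP^1\ra C'\times\CP^1$ is given on each component by a nowhere zero holomorphic function on $\CP^1$, which is constant. For general $z\in C_j$, the map $W\dra W'$ is an isomorphism near $\{z\}\times\CP^1$. Hence $\varphi$ is a local isomorphism at $z$. The exceptional curves then lie in finitely many members, and Lemma \ref{lemma-rigid} applies to a general twistor line of a general real $S_t$. \proofend

The numberings of Lemma \ref{lemma-red} for $Z$ and for $Z'$ both orient $\tilde C$. Put $\eps=1$ if the two orientations agree, and $\eps=-1$ otherwise.

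\begin{prop}\label{prop-period}
For every $j$, the class $f'_j-\eps f_j$ is a rational combination of the components of $\tilde C$.
\end{prop}

\noindent Proof. For $\xi\in H^2(\tilde S_t,\mathbf Z)$, let $P_\xi$ and $P'_\xi$ be the periods of its push-forwards to $S_t$ and $S'_t$. We take both with the orientation of $Z$. If $\xi$ has degree zero on all components of $\tilde C$, these periods agree. So $\rho=P_\xi/P'_\xi$ depends only on the degrees of $\xi$ on $\tilde C$, and is single-valued.

Let $t_0$ be different from all the $\lambda_j$. Near $t_0$, perform the blow-ups of Lemma \ref{lemma-common} in the families $W$ and $W'$, and apply Lemma \ref{lemma-ext}. Near the cycle we may replace $\xi$ by a combination, with the same degrees, of surface germs transversal to $\tilde C$ at points where the map is a local isomorphism. These germs give line bundles near $C\times\{t_0\}$ and near $C'\times\{t_0\}$. Hence $\rho$ is holomorphic and non-zero at $t_0$.

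So the orders of $\rho$ at the $k$ points $\lambda_{j+1},\dots,\lambda_{j+k}$ add up to zero. By Lemma \ref{lemma-red}(iv), this says
$$\xi\cdot(f_j-f_{j+k})=\eps\,\xi\cdot(f'_j-f'_{j+k}).$$
As $\xi$ is arbitrary, $f'_j-\eps f_j$ is fixed by $\mu$. Now apply Lemma \ref{lemma-inv} to its push-forward to $S_t$. \proofend

\subsection{Toric charts}

Put $q=n+2-k$, so that $S_t\setminus C$ has Euler number $2q$. Suppose $k\geq2$, fix $j$, and take a general real $t$ near $\lambda_j$.

The morphism $\tilde S_t\ra\CP^1\times\CP^1$ given by $(f_{j-1},f_j)$ maps $C_{j-1}$, $C_j$ and their conjugates onto four fibres, whose union is the image of $\tilde C$. Each of its blow-ups takes place at a node or at a smooth point of the anticanonical cycle. Performing those at nodes first, we factor it through a toric surface $X_j$ which has the same boundary components as $\tilde S_t$.

Let $v_l$ and $v'_l$ be the primitive vectors of the rays of $C_l$ and $C_l'$. Conjugation acts on the rays by $v\mapsto-v$. We may assume
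$$\det(v_{j-1},v_j)=1,\qquad\det(v'_{j-1},v'_j)=\eps .$$
Put $w_j=v_j-v_{j-1}$ and $w'_j=v'_j-v'_{j-1}$. Let $G_a,\ol G_a$ $(1\leq a\leq q)$ be the total exceptional divisors of $\tilde S_t\ra X_j$, lying on the rays $e_a,-e_a$.

For a ray $v$, let $\langle v\rangle$ be the class of the toric pencil which has degree one on the components $\pm v$ and degree zero on the others. Then $\langle u\rangle\cdot\langle v\rangle=|\det(u,v)|$, and $f_l=\langle v_l\rangle$ for $l=j-1,j$.

\begin{lemma}\label{lemma-chart}
Suppose $q=0$ or $\eps=1$. Then for $l=j-1,j$ we have
$$f'_l=\langle v'_l\rangle,\qquad |\det(v'_l,e_a)|=|\det(v_l,e_a)|\quad(1\leq a\leq q).$$
Moreover $w'_j=\pm w_j$.
\end{lemma}

\noindent Proof. The class $\gamma_a=\langle e_a\rangle-G_a-\ol G_a$ is orthogonal to all components of $\tilde C$. So $f'_l\cdot\gamma_a=f_l\cdot\gamma_a$ by Proposition \ref{prop-period}. Put $m_a=f'_l\cdot G_a\geq0$ and $\gamma=\sum m_a\gamma_a$. A class on a toric surface is determined by its degrees on the boundary, and hence $f'_l=\langle v'_l\rangle+\gamma$. As in the usual proof that a Weyl orbit contains only one dominant weight, we compute
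\begin{align*}
0=(f'_l)^2-\langle v'_l\rangle^2&=\gamma\cdot(f_l+\langle v'_l\rangle)\\
&=\sum m_a\bigl(|\det(e_a,v_l)|+|\det(e_a,v'_l)|\bigr).
\end{align*}
So every $e_a$ with $m_a>0$ is parallel to $v'_l$. It follows that $0=(f'_l)^2=-2\sum m_a^2$. Thus $\gamma=0$, which gives the first two assertions.

In particular the charts of $Z$ and $Z'$ at $\lambda_j$ have the same torus. Let $\chi$ be one of its characters, viewed as a function on $S_t$ defined up to a scalar. Its zeros and poles lie on $C$, the $E_i$ and the $\ol E_i$. Take local sections $p(t),p^*(t)$ of $W\ra\CP^1$ through points of $D_j$ and $\ol D_j$ which lie neither on these curves nor on $L_j$. Consider the winding number of
$$\chi(p(t))/\chi(p^*(t))$$
around $\lambda_j$. By connectedness it does not depend on the sections.

We compute it near $z_j$ using (\ref{eqn-loc}). There $S_t$ is the star-shaped domain $\{|x|,|y|<\delta,\ |xy|<\delta|\tau|\}$. On it $\chi$ is $x^Ay^B$ times the exponential of a holomorphic function, where $A=\langle\chi,v_j\rangle$ and $B=\langle\chi,v_{j-1}\rangle$. Take
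$$p(t)=(\tau s_0/y_0,\ y_0),\qquad p^*(t)=(x_0,\ \tau s_0/x_0)$$
with small non-zero constants $x_0,y_0,s_0$. The exponential factor does not contribute, so the winding number is $A-B=\langle\chi,w_j\rangle$.

The same computation applies to $Z'$, and $\varphi$ maps $\{D_j,\ol D_j\}$ to $\{D'_j,\ol D{}'_j\}$. Therefore $w'_j=\pm w_j$. \proofend

\begin{prop}\label{prop-nontoric}
If $q>0$ and $\eps=1$, then $\varphi$ is trivial.
\end{prop}

\noindent Proof. By Proposition \ref{prop-equal}, it suffices to show that $f'_j=f_j$ for all $j$.

First let $k=1$. By (d) we have $n\geq4$, so all components of $C$ and $C'$ have self-intersection $2-n\leq-2$. Since $\tilde S_t$ is minimal, $\tilde S_t=S_t=S'_t$. By Proposition \ref{prop-period} and reality, $f'_j=f_j+bK_S$. Intersecting with $K_S$ gives $bK_S^2=0$, and then $(f'_j)^2=0$ gives $b=0$.

Now let $k\geq2$, and use the chart at $\lambda_j$. Changing the signs of both $v'_{j-1}$ and $v'_j$ if necessary, we have $w'_j=w_j$. Since $\eps=1$, there is an integer $d$ with $v'_l=v_l+dw_j$ for $l=j-1,j$. Then
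$$f_{j-1}\cdot f'_{j-1}=|d|=f_j\cdot f'_j ,$$
so $|d|$ does not depend on $j$. Suppose $d\neq0$.

If $\det(w_j,e_a)\neq0$, Lemma \ref{lemma-chart} gives $2\det(v_l,e_a)=-d\det(w_j,e_a)$ for both $l=j-1$ and $l=j$. Subtracting, we get a contradiction. So all the $e_a$ are parallel to $w_j$.

The primitive character vanishing on $w_j$ is then a unit on $S_t\setminus C$. Since $q>0$, it generates the group of such units modulo scalars. Hence its divisor $\sum b_lC_l$ is, up to sign, independent of $j$. It satisfies $b_{j-1}=b_j=\pm1$. This holds for every $j$, contrary to $b_{l+k}=-b_l$. Therefore $d=0$. \proofend

\begin{prop}\label{prop-toric}
If $q=0$, there is at most one non-trivial twistor model. If it exists, then $n=4$, $\eps=1$ and $f'_j\neq f_j$ for all $j$.
\end{prop}

\noindent Proof. Now $S_t$ and $S'_t$ are toric, and all the charts share one lattice. We have
$$w_{j+1}-w_j=(a_j-2)v_j,\qquad\sum_{j=1}^ka_j=3k-6,$$
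and the same for $Z'$. By Lemma \ref{lemma-chart}, $w'_j=c_jw_j$ with $c_j=\pm1$, and $c_{j+k}=c_j$. Put $d_j=\det(v_j,v'_j)$. This number is even, because $|d_j|=f_j\cdot f'_j$ is an intersection number of real curves. Computing determinants, we find
$$v'_j=\eps c_jv_j+d_jw_j=\eps c_{j+1}v_j+d_jw_{j+1},$$
and therefore
\begin{equation}\label{eqn-walk}
d_j(a_j-2)=\eps(c_j-c_{j+1}),\qquad d_j-d_{j-1}=(1-\eps)c_j .
\end{equation}

Suppose $\eps=-1$. The periodic sequence $d_j$ moves by steps $\pm2$, and can turn only at $\pm2$. So it is $\dots,2,0,-2,0,\dots$. Where $d_j=\pm2$ we get $a_j=1$, and $a'_j=1$ by symmetry. Where $d_j=0$ we have $c_j=c_{j+1}$ and $v'_j=-c_jv_j$, so $a'_j=4-a_j$. Summing gives $3k=6k-12$, that is, $k=4$. Contracting the components with $a_j=1$ leaves $\CP^1\times\CP^1$, so $(a_j)=(1,2,1,2)$. Then $-K_S$ is nef of square $4$, contrary to (d).

Hence $\eps=1$, and $d=d_j$ is constant. If $d=0$, then $\varphi$ is trivial by Proposition \ref{prop-equal}. Let $d\neq0$. Not all $a_j$ equal $2$, since $w_{j+k}=-w_j$. So $|d|=2$ by (\ref{eqn-walk}), and changing the signs of all $v'_j$ we may assume $d=2$. Then
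\begin{equation}\label{eqn-new}
c_j-c_{j+1}=2(a_j-2),\qquad v'_j=c_jv_j+2w_j .
\end{equation}
Summing the first equation gives $\sum a_j=2k$, so $k=6$ and $n=4$. The first equation also determines the non-constant sequence of signs $c_j$, and the second then determines all the $f'_j$. By Proposition \ref{prop-equal}, two such models coincide. \proofend

\section{Consequences of the results in \S\ref{s-easy}--\ref{s-cycle}}\label{s-con}

\begin{thm}\label{thm-main}
A twistor space $Z$ of $n\CP^2$ with $\dim|F|\geq1$ has at most one non-trivial twistor model. If $Z$ is not Moishezon, it has none.
\end{thm}

\noindent Proof. By Propositions \ref{prop-conic}, \ref{prop-ell} and \ref{prop-toric}, the first assertion remains to be proved only in the cycle type with $q>0$. There a non-trivial model has $\eps=-1$, by Proposition \ref{prop-nontoric}. Two non-trivial models therefore have sign $+1$ relative to each other, and they coincide by the same proposition.

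If a non-trivial model exists, then $-K_{S_t}$ is big for general $t$. This is clear in the elliptic type with $n\leq3$, and in the toric case. If $\eps=-1$, the big class $f_0+f_1+f'_0+f'_1$ is supported on $\tilde C$ by Proposition \ref{prop-period}, and its push-forward is a big class supported on $C$. So $\mathcal C$ is big on the general fibre of $W\ra\CP^1$, and $Z$ is Moishezon; compare \cite{Kr99}. \proofend

A small resolution of a space with a real structure is called \emph{real} if the real structure lifts to it.

\begin{thm}\label{thm-res}
Let $X$ be a normal compact complex threefold with a real structure. Suppose two different real small resolutions $Z,Z'$ of $X$ are twistor spaces of $n\CP^2$, with $\dim|F|\geq1$. Then $n\leq3$.
\end{thm}

\noindent Proof. By Propositions \ref{prop-conic} and \ref{prop-ell}, it suffices to exclude the cycle type. The exceptional curves of $\varphi:Z\dra Z'$ are rational and are contracted in $X$, so they cannot move. A rational curve of negative canonical degree on a smooth threefold moves. Hence $-F$ is non-negative on the exceptional curves, and Lemma \ref{lemma-neg} applies to it. It shows that $S_t$ and $S'_t$ have the same relative canonical divisor on $\tilde S_t$, so that $S_t=S'_t$. It also shows that a component $C_l$ with $F\cdot C_l=2-a_l\neq0$ is not exceptional. We call such a component a \emph{corner}.

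Since $-K_S$ is big, some $a_l$ is at most $1$. By (d), some $a_l$ is at least $3$. So $C/\sigma$ has $r\geq2$ corners, and they cut it into $r$ arcs. Each reducible member divides the corners of $C$ into two sets, in the same way in $Z$ and in $Z'$. Thus its singular node lies on the same arc in both spaces. The reducible members are thereby divided into $r$ consecutive groups on $\mathbf{RP}^1$.

If $r\geq3$, the cyclic order of the groups shows that $\eps=1$. If $\eps=1$, the twistor lines of $Z$ and of $Z'$ meet each corner over the same interval. Then $\varphi$ is trivial by Proposition \ref{prop-nontoric} or \ref{prop-toric}.

Therefore $r=2$ and $\eps=-1$. Let the corners be $C_0$ and $C_b$, with $a_0\leq1$ and $a_b\geq3$. On $I_0$ the twistor lines of $Z'$ meet $C_b$. By Proposition \ref{prop-period},
$$f_0+f'_0=\sum x_lC_l\qquad\mbox{with }x_{l+k}=x_l .$$
Intersecting with $f_0$ and with $f'_0$ gives $x_0=x_b$. Intersecting with the components other than the corners shows that $x_l$ is affine in $l$ between corners. So $x_l$ is a constant $x$. Intersecting with the corners gives $(2-a_0)x=1=(2-a_b)x$, which is impossible. \proofend

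We now turn to $3\CP^2$. Let $Z$ be the twistor space of a non-LeBrun self-dual metric of positive scalar curvature. By \cite{P92,KK92}, the system $|F|$ defines a morphism $\Phi:Z\ra\CP^3$ which factors through a small resolution $\nu:Z\ra X$ of a quartic double solid. Let $\iota$ be the covering involution of $X$.

In the general case, $X$ has the equation
$$y^2=x_0x_1x_2x_3-Q^2,$$
where the $x_a$ are real coordinates and $Q$ is a real quadratic form. It has a conjugate pair of nodes over each line $x_a=x_b=0$. Its only real point is a thirteenth node, which lies over a point $P_0$ on none of the coordinate planes. The four coordinate planes give the reducible members of $|F|$. We choose signs so that all $x_a$ are positive at $P_0$, and $Q$ is positive on the real points of the coordinate planes. Let $D_a\subset Z$ be the strict transform of $\{x_a=0,\ y=\sqrt{-1}\,Q\}$.

\begin{thm}\label{thm-ds}
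(i) For every non-LeBrun self-dual metric of positive scalar curvature on $3\CP^2$, exactly two real small resolutions of $X$ are twistor spaces, namely $\nu$ and $\iota\nu$.

(ii) In the thirteen-nodal case, one of them has the following property for all even permutations $(a,b,c,d)$ of $(0,1,2,3)$, and the other has it for all odd permutations: the exceptional curve over the node with
$$x_a=x_b=0,\qquad{\rm Im}\,(x_c/x_d)>0$$
lies in $D_a$.
\end{thm}

\noindent Proof. (i) The involution $\iota$ commutes with the real structure, so it defines a twistor model $Z\dra Z$. Suppose this model is trivial. Then $Z/\iota\ra\CP^3$ is a birational morphism contracting no divisor, hence an isomorphism. So $Z=X$ is projective, contrary to \cite{Hi81}. Now apply Theorem \ref{thm-main}.

(ii) A twistor line through a point over $\mathbf{RP}^3$ is mapped two-to-one onto a real line. This line must meet the branch quartic in a real point, so it passes through $P_0$.

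Let $\ell$ be a real line missing $P_0$. Over its real locus lies a circle $\gamma$ on which $y/\sqrt{-1}>0$. The twistor lines through $\gamma$ lie over the plane $H$ spanned by $\ell$ and $P_0$. Let a real plane through $\ell$ move across $H$. The twistor lines over it cut $\Phi^{-1}(\ell)$ in a circle near $\gamma$ and in the conjugate circle. The circles for different planes are disjoint. So they move across $\gamma$, towards one of the two hemispheres of $\ell$.

Thus an orientation of the real pencil of planes through $\ell$ determines an orientation of the real locus of $\ell$. Together these give an orientation of $\mathbf R^4$. It is locally constant in $\ell$, hence constant, because the real lines missing $P_0$ form a connected set.

Now let $\ell=\{x_a=x_b=0\}$. Then $\Phi^{-1}(\ell)$ is a cycle consisting of the two lines $y=\pm\sqrt{-1}\,Q$ and two exceptional curves, and $\gamma$ lies on the line $y=\sqrt{-1}\,Q$. By Lemma \ref{lemma-red}, as $x_a/x_b$ decreases from its value at $P_0$ to zero, the circles shrink to the point where this line meets $D_a\cap\ol D_a$. That point lies over the node at which $D_a$ is not blown up. So for increasing $x_a/x_b$ the circles move towards the other node, whose exceptional curve lies in $D_a$.

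Since the orientation of $\mathbf R^4$ is the same for the six lines, this is the stated property for one parity. The involution $\iota$ exchanges $D_a$ and $\ol D_a$, so it reverses the parity. \proofend

\section{Twistor models of Joyce metrics}\label{s-joyce}

We recall the following from \cite{J95,F00}; see also \cite[\S2]{Ho10}. Take a smooth complete fan with rays $v_j$ $(j\in\mathbf Z/2k)$, where $v_{j+k}=-v_j$ and $k=n+2$, and take real numbers $\lambda_1<\dots<\lambda_k$. These data determine a Joyce metric on $n\CP^2$, and every Joyce metric arises in this way. Its twistor space has an action of $(\mathbf C^*)^2$ and a real pencil of invariant fundamental divisors. The reducible members lie over the $\lambda_j$, and all other members are the toric surface of the fan. If the metric is not a LeBrun metric, this pencil is the whole of $|F|$.

\begin{thm}\label{thm-joyce}
The twistor space $Z$ of a Joyce metric on $n\CP^2$, $n\geq3$, has a non-trivial twistor model if and only if $n=4$ and the metric is not a LeBrun metric. This model is the twistor space $Z'$ of a Joyce metric. For general $\lambda_j$, the spaces $Z$ and $Z'$ are not biholomorphic, so the two metrics are not conformally isometric.
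\end{thm}

\noindent Proof. For a LeBrun metric with $n\geq3$, the system $|F|$ maps $Z$ onto a quadric, and the fibres over its real points are twistor lines \cite{LB91}. So we can choose $S$ of conic type. Propositions \ref{prop-conic} and \ref{prop-toric} now give the necessity.

Let $n=4$. Blowing up $\CP^1\times\CP^1$ in conjugate pairs of nodes, we find that up to symmetry the sequence $(a_j)$ is one of
$$(1,4,1,2,2,2),\qquad(1,2,3,1,2,3),\qquad(1,3,1,3,1,3).$$
The first belongs to the LeBrun metrics. In the other two the entries $1$ and $3$ alternate, so (\ref{eqn-new}) defines signs $c_j$ and vectors $v'_j$. They satisfy
$$w'_j=c_jw_j,\qquad\det(v'_{j-1},v'_j)=1,\qquad v'_{j+6}=-v'_j,\qquad a'_j=4-a_j .$$
The determinant of corresponding points of the polygons $(v_j)$ and $(v'_j)$ is constantly $2$ along the edges. So the second polygon also winds once round the origin, and it defines a smooth complete fan. Let $Z'$ be the twistor space for this fan and the same $\lambda_j$.

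For an element $m$ of the dual lattice, consider the divisor
$$\sum_{j=1}^6\langle m,w_j\rangle D_j+\langle m,v_0\rangle S_\infty .$$
By Lemma \ref{lemma-red}(i), it restricts on $S$ to the principal divisor $\sum\langle m,v_l\rangle C_l$. By (b), it is therefore the divisor of a function $\chi^m$ on $Z$. We choose these functions multiplicatively in $m$.

The functions $t$ and $\chi^m$ identify the complement of $S_\infty$ and the reducible members with $(\mathbf C\setminus\{\lambda_j\})\times(\mathbf C^*)^2$. The omitted prime divisors are invariant under the torus. So they are determined, as valuations, by their restrictions to $\mathbf C(t)$ and the orders of the $\chi^m$. These orders are given by the vectors $w_j$ and $0$ over $\lambda_j$, and by $v_0$ over $\infty$.

After scaling, the real structure is given by
$$\chi^m\cdot\ol{\sigma^*\chi^m}=\kappa(m)\prod_j(t-\lambda_j)^{\langle m,w_j\rangle},$$
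where $\kappa$ is a character with values $\pm1$. For real $t>\lambda_6$, the twistor lines of $S_t$ are level curves of the $\chi^m$ with $\langle m,v_0\rangle=0$, so $\kappa(m)=1$ for these $m$. Since $\sigma$ has no fixed point, $\kappa$ is non-trivial. Hence $\kappa(m)=(-1)^{\langle m,v_0\rangle}$.

All this holds for $Z'$ too. Define $\varphi:Z\dra Z'$ by $t'=t$ and
$$\chi'^{\,m}=\chi^m\prod_{c_j=-1}(t-\lambda_j)^{-\langle m,w_j\rangle}.$$
It is an isomorphism between the two open sets above. Over $\lambda_j$, it takes the pair of vectors $\{w_j,0\}$ to $\{w'_j,0\}$. Over $\infty$, it takes $v_0=-\frac12\sum w_j$ to $-\frac12\sum c_jw_j=v'_0$. So $\varphi$ is an isomorphism in codimension one. It is real, because $v'_0\equiv v_0$ modulo $2$.

A biholomorphic map $Z\ra Z'$ induces a projective transformation of $|F|$ preserving the set $\{\lambda_j\}$. If this transformation is the identity, then $a'_j=a_j$ for all $j$, which is false. This shows that $\varphi$ is non-trivial. For six general points the identity is the only such transformation, so $Z$ and $Z'$ are not biholomorphic. \proofend

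\end{document}
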